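\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}_1^+}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dBL}{d_{\mathrm{BL}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The Geman--Hwang conjecture and its heavy-tailed extension]{Universality in randomly connected neural networks: the Geman--Hwang conjecture and its heavy-tailed extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Large networks with random couplings are expected to forget most features of the law of the couplings. For firing-rate networks, this is a conjecture of Geman and Hwang. Touboul recently extended it to heavy-tailed couplings, and proved averaged convergence for sub-Gaussian couplings, with an error probability $O(1/\log n)$. We prove the conjectured convergence for noisy networks in all regimes, under one assumption, which cannot be weakened: the row sums of the i.i.d.\ coupling matrix converge in law. The limit is the unique solution of a self-consistent equation with an infinitely divisible input. This includes all couplings with finite variance, and $\alpha$-stable tails for every $\alpha\in(0,2)$. The convergence is quenched and exponentially fast. When the row sums are asymptotically Gaussian, we also obtain a universal large deviation principle, and the convergence persists without noise, which is the original setting of Geman and Hwang. For $\alpha<1$, the noiseless limit equation may have several solutions. Finally, we prove propagation of chaos given the couplings and determine exactly when a single neuron is self-averaging. This confirms the predicted failure of self-averaging for heavy tails, and shows that it also fails in general for Gaussian couplings.
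\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many models in physics and biology consist of a large number of identical units, joined by couplings that are drawn at random and then frozen. Their macroscopic dynamics is believed to be \emph{universal}, in the sense that it retains only a few features of the law of the couplings. For neural networks, this question was given a mathematical form by Geman~\cite{geman} and by Geman and Hwang~\cite{geman-hwang}, and the predicted limit underlies the theory of the transition to chaos of Sompolinsky, Crisanti and Sommers~\cite{scs}. The model is the firing-rate network
\begin{equation}\label{eq:network}
dX^i_t=\Big(f(X^i_t)+\sum_{j=1}^nJ_{ij}S(X^j_t)\Big)dt+\lambda\,dW^i_t,\qquad 1\le i\le n,
\end{equation}
where $f$ is Lipschitz, $S$ is bounded and Lipschitz, the $W^i$ are independent Brownian motions and the $J_{ij}$ are i.i.d.

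Touboul~\cite{touboul} recently organized the conjecture into three regimes, according to whether the row sums $\sum_jJ_{ij}$ obey a law of large numbers, a central limit theorem or a stable limit theorem. He treated the first regime under slightly more than two moments. His main theorem concerns the second one: for sub-Gaussian couplings, the probability that the empirical measure deviates from its limit, averaged over the couplings, is $O(1/\log n)$. Quenched convergence and heavier tails were left open in that regime, as was any convergence result in the third.

We treat the three regimes together, assuming only that the row sums converge in law. Our results are the following.
\begin{enumerate}
\item[(i)] For $\lambda>0$, the limit equation has a unique solution, and the empirical measure converges to it, exponentially fast and for almost every sequence of couplings (Theorem~\ref{thm:main}). The exponential rate is governed by a relative entropy (Theorem~\ref{thm:ldp}).
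\item[(ii)] For $\lambda=0$, the same convergence holds in the first two regimes (Theorem~\ref{thm:noiseless}), whereas uniqueness can fail in the third (Proposition~\ref{prop:nonunique}).
\item[(iii)] Given the couplings, fixed neurons become independent, with limit laws that are in general random. We characterize the cases in which they are not (Theorem~\ref{thm:quenched}).
\end{enumerate}
Section~\ref{sec:setting} describes the setting and the conjecture. Sections~\ref{sec:noisy}, \ref{sec:noiseless} and~\ref{sec:quenched} correspond to (i), (ii) and (iii). Each of them reviews earlier work, states the results and lists what remains open. The proofs are in the appendices.

\section{Row sums, universal limits and the conjecture}\label{sec:setting}

\subsection{Mathematical setting}
Fix $T>0$ and $\lambda\ge0$. We allow each neuron to take values in $\R^d$, because Section~\ref{sec:quenched} uses several copies of the network at once. Thus $f,S:\R^d\to\R^d$ are $K$-Lipschitz and $S$ is bounded. The initial conditions are i.i.d.\ with an arbitrary law $\mu_0$. The couplings $(J_{ij})_{i,j\le n}$ are real and i.i.d., with a law that depends on $n$. Couplings, initial conditions and Brownian motions are independent. We write $\P$ and $\E$ for their joint law and expectation, and $\E_J$ for the expectation over the couplings alone. Our only assumption is
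\begin{equation}\label{H}
\sum_{j=1}^nJ_{1j}\ \text{ converges in law as } n\to\infty.\tag{H}
\end{equation}
The limit is then infinitely divisible. We write its characteristic function as $e^{\psi}$, with
\begin{equation}\label{eq:psi}
\psi(\theta)=i\bar J\theta-\frac{\sigma^2\theta^2}2+\int_{\R\setminus\{0\}}\big(e^{i\theta z}-1-i\theta z\one_{|z|\le1}\big)\,\Pi(dz).
\end{equation}
The case $\Pi=0$ is that of a Gaussian or constant limit.

Let $\C=C([0,T],\R^d)$, and let $\HH=L^2([0,T],\R^d)$, with norm $\|\cdot\|$. For $y\in\C$, we view $S(y)=(S(y_t))_{t\le T}$ as an element of $\HH$. The space $\M(\C)$ of probability measures on $\C$ carries the weak topology, metrized by the bounded-Lipschitz distance $\dBL$. We write $\mu(\phi)=\int\phi\,d\mu$, and $H(\cdot|\cdot)$ for the relative entropy. The empirical measure of the network is $\hat\mu_n=\frac1n\sum_i\delta_{X^i}$, and $P$ is the law of an uncoupled neuron.

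\subsection{The limit equation and the conjecture}\label{sec:conj}
For $\mu\in\M(\C)$, let $Z^\mu$ be an $\HH$-valued random variable such that
\begin{equation}\label{eq:Z}
\E\,e^{i\langle h,Z^\mu\rangle}=\exp\int_\C\psi\big(\langle h,S(y)\rangle\big)\,\mu(dy),\qquad h\in\HH.
\end{equation}
It exists by Lemma~\ref{lem:row}, and describes the input that a neuron receives from a population with law $\mu$. Let $\Phi(\mu)$ be the law of the solution of
\begin{equation}\label{eq:limit}
dx_t=\big(f(x_t)+Z^\mu_t\big)\,dt+\lambda\,dW_t,\qquad x_0\sim\mu_0,
\end{equation}
where $x_0$, $W$ and $Z^\mu$ are independent. The \emph{limit equation} is $Q=\Phi(Q)$. For $d=1$, it contains the three equations of~\cite[Section~2.1]{touboul}.
\begin{enumerate}
\item \textbf{Weakly heterogeneous couplings.} Here $\psi(\theta)=i\bar J\theta$ and $Z^Q_t=\bar J\,\E S(x_t)$, which gives a McKean--Vlasov equation. This covers all couplings with mean $\bar J/n$ and variance $o(1/n)$.
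\item \textbf{Strongly heterogeneous couplings.} Here $\psi(\theta)=i\bar J\theta-\sigma^2\theta^2/2$, and $Z^Q$ is Gaussian with mean $\bar J\,\E S(x_t)$ and covariance $\sigma^2\E[S(x_t)S(x_s)]$. This covers $J_{ij}=\bar J/n+\sigma g_{ij}/\sqrt n$ for any centered law with unit variance.
\item \textbf{Heavy-tailed couplings.} Here $J_{ij}=\bar J/n+g_{ij}/n^{1/\alpha}$, with $g_{ij}$ symmetric, $\P(|g_{ij}|>x)\sim x^{-\alpha}$ and $\alpha\in(0,2)$. Then $\psi(\theta)=i\bar J\theta-c_\alpha|\theta|^\alpha$, and $Z^Q$ is $\alpha$-stable.
\end{enumerate}
Assumption~\eqref{H} also allows asymmetric tails, directed Erd\H{o}s--R\'enyi graphs with bounded mean degree, and superpositions of sparse and dense couplings.

Denote by $Q_n^{1\dots l}(J)$ the law of $(X^1,\dots,X^l)$ given the couplings, and by $Q^i_n(J)$ that of $X^i$. The conjecture of~\cite{touboul} makes three predictions.
\begin{enumerate}
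\item[(A)] In each regime, $\hat\mu_n$ converges to the solution $Q$ of the limit equation.
\item[(B1)] In regimes 1 and 2, $Q^1_n(J)\to Q$ and $Q^{12}_n(J)\to Q\otimes Q$ in probability.
\item[(B2)] In regime 3, $Q^1_n(J)$ has a random limit, and $Q^{12}_n(J)$ is asymptotically the product of its marginals.
\end{enumerate}

\section{Noisy networks}\label{sec:noisy}

\subsection{Literature review}
For Gaussian couplings, the limit was derived from large deviations by Ben Arous and Guionnet~\cite{bag,guionnet} in a spin glass model. The method was adapted to~\eqref{eq:network} in~\cite{cabana-touboul}; see also~\cite{faugeras-tanre}. Moynot and Samuelides~\cite{moynot-samuelides} obtained universality in discrete time for couplings with Gaussian tails. In continuous time and for linear interactions, universality was proved under exponential tails by Dembo, Lubetzky and Zeitouni~\cite{dlz} and by Dembo and Gheissari~\cite{dembo-gheissari}. Arnese and Hu~\cite{arnese-hu} obtained explicit rates for sub-Gaussian couplings, again for linear interactions. For the nonlinear model~\eqref{eq:network} in regime~2, the best result known to us is~\cite[Theorem~4.1]{touboul}, recalled in the introduction.

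In regime 3, it is shown in~\cite[Theorem~5.2]{touboul} that the limit equation has a solution, which is unique if $\alpha\ge1$ and $f$ is affine. Non-Gaussian mean-field equations of the type~\eqref{eq:Z}--\eqref{eq:limit} have been derived non-rigorously in physics~\cite{azaele-maritan,metz,kojima}. For graphs with bounded mean degree, convergence follows from the theory of local limits~\cite{lrw}.

\subsection{Convergence without moment assumptions}

\begin{theorem}\label{thm:main}
Assume~\eqref{H} and $\lambda>0$. Then:
\begin{enumerate}
\item[(i)] the map $\Phi$ has exactly one fixed point $Q$;
\item[(ii)] for every $\epsilon>0$ there are $c,C>0$ such that, for all $n$,
\[
\P\big(\dBL(\hat\mu_n,Q)\ge\epsilon\big)\le Ce^{-cn};
\]
\item[(iii)] however the networks of different sizes are realized on one probability space, $\hat\mu_n\to Q$ almost surely. Moreover, for almost every sequence of coupling matrices, $\P(\dBL(\hat\mu_n,Q)\ge\epsilon\,|\,J)\le e^{-cn/2}$ for all large $n$.
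\end{enumerate}
\end{theorem}

This proves part (A) of the conjecture in all three regimes. By exchangeability, the averaged law of $(X^1,\dots,X^l)$ converges to $Q^{\otimes l}$~\cite[Proposition~2.2]{sznitman}.

Assumption~\eqref{H} is necessary for a statement that covers all $f$ and $S$. Indeed, take $d=1$, $f=0$, $S=1$ and $\mu_0=\delta_0$, so that $X^1_T=T\sum_jJ_{1j}+\lambda W^1_T$. If $\hat\mu_n$ converges, then $X^1_T$ converges in law, and dividing characteristic functions gives~\eqref{H}.

The bound (ii) comes from the following large deviation estimates. Set
\[
I(\mu):=H\big(\mu\,|\,\Phi(\mu)\big),\qquad \mathcal D:=\{\mu\in\M(\C):H(\mu|P)<\infty\}.
\]

\begin{theorem}\label{thm:ldp}
Assume~\eqref{H} and $\lambda>0$. The function $I$ has compact level sets and is finite on $\mathcal D$. For every closed set $F$ and every open set $O$ in $\M(\C)$,
\begin{align}
\limsup_n\frac1n\log\P(\hat\mu_n\in F)&\le-\inf_FI,\label{eq:upper}\\
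\liminf_n\frac1n\log\P(\hat\mu_n\in O)&\ge-\inf_{O\cap\mathcal D}I.\label{eq:lower}
\end{align}
If $\Pi=0$, then $I=\infty$ outside $\mathcal D$, so that $\hat\mu_n$ satisfies the full large deviation principle with rate function $I$.
\end{theorem}

Since $\mathcal D$ contains measures other than $Q$, the speed $n$ in Theorem~\ref{thm:main}(ii) is optimal for small $\epsilon$, even with heavy tails. In regime 2, the large deviations are those of the Gaussian model, whatever the tails of the couplings.

The proofs are in Appendices~\ref{app:row} and~\ref{app:noisy}. They start from the observation of Ben Arous and Guionnet~\cite{bag} that the averaged Girsanov density factorizes over the rows of $J$, and they freeze the interaction on a time grid, as in~\cite{bag,dlz}. The form of $I$ is also classical~\cite{bag,fischer}. However, we never compare $J$ with a Gaussian matrix, and proceed as follows.

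First, rows with a large Euclidean norm are left untouched. Their Girsanov factors are martingales and integrate to one, so they need no moments. Second, in the other rows we replace each $S(X^j)$ by an adapted step function with finitely many possible values. The cost of this change is controlled by an estimate that uses the boundedness of $S$ in place of an operator norm. Discarding a few rows to regularize a matrix is an idea from random matrix theory; see~\cite{rebrova-vershynin}. Third, the averaged factor of such a row now depends on the other neurons only through a histogram, which takes polynomially many values. The method of types~\cite[Section~2.1]{dz} then reduces the estimate to one for independent neurons. Uniqueness follows separately from a contraction in total variation.

\subsection{Open problems}
When $\Pi\neq0$, we do not know whether $\mathcal D$ can be removed from~\eqref{eq:lower}. Our argument also gives no explicit bound on the typical size of $\dBL(\hat\mu_n,Q)$. Such a bound must depend on the speed of convergence in~\eqref{H}.

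\section{Noiseless networks}\label{sec:noiseless}

\subsection{Literature review}
The equations of Geman and Hwang have $\lambda=0$. They proved convergence in regime 2 for linear $S$~\cite{geman-hwang}, and the nonlinear case was conjectured in~\cite{geman}. Related deterministic flows have been analyzed through approximate message passing, for sub-Gaussian matrices, in~\cite{ccm}. For approximate message passing itself, universality was recently obtained under a fourth-moment tail condition~\cite{dwivedi-kim}.

\subsection{Convergence in the Gaussian domain of attraction}

\begin{theorem}\label{thm:noiseless}
Assume~\eqref{H}, $\Pi=0$ and $\lambda=0$. Then conclusions (i)--(iii) of Theorem~\ref{thm:main} hold.
\end{theorem}

The proof, in Appendix~\ref{app:noiseless}, shows that adding a noise of size $\lambda$ moves the empirical measure by $O(\lambda)$ for large $n$, although the operator norm of $J$ may diverge. Some restriction on $\Pi$ is needed, as the next result shows.

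\begin{proposition}\label{prop:nonunique}
Let $d=1$, $\lambda=0$, $f=0$, $\mu_0=\delta_0$ and $S(x)=\min(\max(x,0),1)$. Let $\psi(\theta)=-c_\alpha|\theta|^\alpha$ with $\alpha\in(0,1)$. Then, for every $T>0$, the map $\Phi$ has at least two fixed points.
\end{proposition}

Hence the condition $\alpha\ge1$ in the uniqueness theorem of~\cite{touboul} is sharp when $\lambda=0$. By Theorem~\ref{thm:main}, any amount of noise restores uniqueness.

\subsection{Open problems}
We do not prove convergence when $\lambda=0$ and $\Pi\ne0$. The natural remaining case is that of stable tails with $\alpha\in[1,2)$.

\section{Quenched laws of fixed neurons}\label{sec:quenched}

\subsection{Literature review}
For Gaussian spin glass dynamics, quenched laws were studied with replicas in~\cite{bag,guionnet}. There, the limit is deterministic when the potential and the initial law are symmetric. Under the same symmetry, Arnese and Hu~\cite{arnese-hu} proved quantitative quenched propagation of chaos for couplings satisfying a $T_2$ inequality. For the network~\eqref{eq:network} in regimes 2 and 3, part (B) of the conjecture is listed as open in~\cite{touboul}.

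\subsection{A criterion for self-averaging}
Let $d=1$. Consider $k$ copies of the network with the same couplings, and with independent initial conditions and noises. Together they form a network~\eqref{eq:network} in $\R^k$, in which $f$ and $S$ act coordinatewise and the initial law is $\mu_0^{\otimes k}$. Let $Q^{(k)}\in\M(\C^k)$ be its limit, given by Theorem~\ref{thm:main} or~\ref{thm:noiseless}.

\begin{theorem}\label{thm:quenched}
Assume~\eqref{H}, and that $\lambda>0$ or $\Pi=0$.
\begin{enumerate}
\item[(i)] There is a random probability measure $\mathbf q$ on $\C$, unique in law, with $\E\,\mathbf q^{\otimes k}=Q^{(k)}$ for all $k$. For every $l$,
\[
Q_n^{1\dots l}(J)\longrightarrow\mathbf q_1\otimes\dots\otimes\mathbf q_l\quad\text{in law},
\]
where the $\mathbf q_i$ are independent copies of $\mathbf q$. In particular, the distance $\dBL\big(Q^{12}_n(J),Q^1_n(J)\otimes Q^2_n(J)\big)$ tends to $0$ in probability.
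\item[(ii)] Suppose $S\not\equiv0$. Then $\mathbf q=Q$ almost surely if and only if
\[
\Pi=0\qquad\text{and}\qquad\sigma\int_\C S(y_t)\,Q(dy)=0\ \text{ for all }t\le T.
\]
\end{enumerate}
\end{theorem}

Thus (B2) is true, and so is (B1) in regime 1. In regime 2, (B1) holds exactly when the mean firing rate vanishes identically. This is the case if $f$ and $S$ are odd and $\mu_0$ is symmetric, since uniqueness then makes $Q$ invariant under $y\mapsto-y$. On the other hand, \emph{(B1) is false whenever $\sigma>0$ and $\int S\,d\mu_0\ne0$}, for instance for every positive sigmoid. The reason is that neuron $i$ receives the input $\sum_jJ_{ij}\E[S(X^j_t)|J]$, which is frozen with the couplings and has fluctuations of order one. The proof, in Appendix~\ref{app:quenched}, follows the replica method of~\cite{bag,guionnet}.

\subsection{Open problems}
It would be interesting to obtain rates in Theorem~\ref{thm:quenched}, like those of~\cite{arnese-hu}, and to describe $\mathbf q$ as $T\to\infty$.

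\section{Discussion}
For noisy networks with i.i.d.\ couplings, the universality classes on finite time intervals are indexed by the infinitely divisible laws. The Lévy exponent $\psi$ of the limiting row sum determines the limit, the quenched law of a neuron, and the large deviation bounds of Theorem~\ref{thm:ldp}. The three regimes of the conjecture are the cases in which this law is constant, Gaussian or stable. Our proof relies on the independence of the rows and on the boundedness of $S$. Symmetric couplings, unbounded rates and estimates that are uniform in time therefore remain outside its scope.

\appendix

\section{The input of a single neuron}\label{app:row}

In the appendices we assume $|S|\le1$. This is no restriction, since replacing $(J,S)$ by $(cJ,S/c)$ changes neither the network nor $\Phi$. We write $J^R_{ij}=J_{ij}\one_{|J_{ij}|\le R}$.

We use the classical limit theorem for i.i.d.\ triangular arrays (see~\cite{gk} or~\cite[Chapter~15]{kallenberg}). Under~\eqref{H}, it states the following. The functions $\psi_n(\theta):=n(\E e^{i\theta J_{11}}-1)$ converge to $\psi$ locally uniformly. The measures $n\P(J_{11}\in\cdot)$ converge to $\Pi$ vaguely on $[-\infty,\infty]\setminus\{0\}$. The sequences $n\E J^R_{11}$ and $n\E(J^R_{11})^2$ converge if $\Pi(\{\pm R\})=0$. In particular,
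\begin{equation}\label{eq:array}
\begin{gathered}
\beta_R:=\sup_nn\P(|J_{11}|>R)\xrightarrow[R\to\infty]{}0,\\
C_R:=\sup_nn\big(|\E J_{11}^R|+\E(J^R_{11})^2\big)<\infty\quad\text{for all }R>0.
\end{gathered}
\end{equation}
If $\Pi=0$, then moreover $n\P(|J_{11}|>a)\to0$ for all $a>0$.

Let $\Psi(x_0,w,u)$ be the solution of $x_t=x_0+\int_0^t(f(x_s)+u_s)\,ds+w_t$, for $w\in\C$ and $u\in\HH$. By Gronwall's lemma, two solutions satisfy
\begin{equation}\label{eq:gronwall}
\sup_{s\le t}|x_s-x'_s|\le e^{KT}\Big(|x_0-x_0'|+\sup_{s\le t}\Big|w_s-w'_s+\int_0^s(u_r-u'_r)\,dr\Big|\Big).
\end{equation}
The map $u\mapsto\int_0^\cdot u$ is compact from $\HH$ to $\C$. Hence $\Psi$ is continuous, and it maps the product of a compact subset of $\R^d\times\C$ and a ball of $\HH$ into a compact set.

We shall also use the following union bound. If $N$ counts the successes in $n$ independent trials, each of probability at most $p$, then
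\begin{equation}\label{eq:binom}
\P(N\ge\delta n)\le2^np^{\delta n}.
\end{equation}

For $\mathbf v\in\HH^n$, set $U_n(\mathbf v)=\sum_jJ_{1j}v_j$ and $|\mathbf v|_n^2=\frac1n\sum_j\|v_j\|^2$. For $\mathbf y\in\C^n$, set $S(\mathbf y)=(S(y^j))_{j\le n}$.

\begin{lemma}\label{lem:row}
\begin{enumerate}
\item[(a)] For all $r,R>0$, we have $\P(\|U_n(\mathbf v)\|>r)\le\beta_R+(C_R+C_R^2)|\mathbf v|_n^2/r^2$.
\item[(b)] Suppose that, along some sequence $n\to\infty$, the empirical measures of $\mathbf y^n\in\C^n$ converge to $\mu$, and $|\mathbf v^n-S(\mathbf y^n)|_n\to0$. Then $U_n(\mathbf v^n)$ converges in law in $\HH$ to a variable $Z^\mu$ satisfying~\eqref{eq:Z}.
\item[(c)] The measure $\Phi(\mu)$ depends continuously on $(\lambda,\mu)$. For fixed $\lambda$, the range of $\Phi$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Outside an event of probability at most $\beta_R$, we have $U_n(\mathbf v)=\sum_jJ^R_{1j}v_j$. The second moment of this sum is at most
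\[
\E(J_{11}^R)^2\sum_j\|v_j\|^2+(\E J^R_{11})^2\Big\|\sum_jv_j\Big\|^2\le(C_R+C_R^2)|\mathbf v|^2_n.
\]

(b) By (a), we may assume $\mathbf v^n=S(\mathbf y^n)$. Let $p_m$ be the projection on the first $m$ vectors of an orthonormal basis of $\HH$. Then
\[
\lim_m\lim_n|(1-p_m)\mathbf v^n|_n^2=\lim_m\int\|(1-p_m)S(y)\|^2\mu(dy)=0.
\]
By (a), $\lim_m\limsup_n\P(\|(1-p_m)U_n(\mathbf v^n)\|>r)=0$ for every $r>0$, and the norms $\|U_n(\mathbf v^n)\|$ are tight. So the sequence $U_n(\mathbf v^n)$ is tight in $\HH$. Its characteristic functional is $\prod_j\big(1+\frac1n\psi_n(\langle h,v^n_j\rangle)\big)$. The arguments of $\psi_n$ are bounded, so this converges to the right-hand side of~\eqref{eq:Z}.

(c) Every $\mu$ is a limit of empirical measures, so $Z^\mu$ exists. Let $\mu_k\to\mu$. By (b), there are increasing integers $n_k$ and $\mathbf y^k\in\C^{n_k}$ such that the empirical measure of $\mathbf y^k$ is within $1/k$ of $\mu_k$, and the law of $U_{n_k}(S(\mathbf y^k))$ is within $1/k$ of that of $Z^{\mu_k}$. Applying (b) again gives $Z^{\mu_k}\to Z^\mu$ in law. By (a) and (b), $\P(\|Z^\mu\|>r)\le\beta_R+(C_R+C_R^2)T/r^2$ for all $\mu$. Both claims now follow from the properties of $\Psi$.
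\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:ldp}}\label{app:noisy}

Replacing $X$ by $X/\lambda$, we assume $\lambda=1$. Under $P$, the process $w_t(x)=x_t-x_0-\int_0^tf(x_s)\,ds$ is a Brownian motion. For $u\in\HH$, let $P_u$ be the law of $\Psi(x_0,W,u)$, so that $\Phi(\mu)=\E P_{Z^\mu}$. By the Cameron--Martin formula, its density with respect to $P$ is
\[
L(u,x)=\exp\Big(\int_0^Tu_t\cdot dw_t(x)-\frac12\|u\|^2\Big).
\]
We use the same notation for bounded adapted integrands. By Girsanov's theorem, the law of $(J,X^1,\dots,X^n)$ has the density
\begin{equation}\label{eq:density}
\prod_{i=1}^nL(U^i,x^i),\qquad U^i_t=\sum_jJ_{ij}S(x^j_t),
\end{equation}
with respect to $\mathrm{Law}(J)\otimes P^{\otimes n}$. We recall the Donsker--Varadhan inequality $\rho(g)\le H(\rho|\nu)+\log\nu(e^g)$, and its consequence
\begin{equation}\label{eq:DV}
\rho(A)\log\big(1/\nu(A)\big)\le H(\rho|\nu)+\log2.
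\end{equation}

\subsection{Uniqueness}
Let $\mathcal F_t$ be the $\sigma$-field on $\C$ generated by the path up to time $t$. Let $\|\mu-\mu'\|_t$ be the supremum of $|\mu(\phi)-\mu'(\phi)|$ over $\mathcal F_t$-measurable $\phi$ with $|\phi|\le1$.

For such a $\phi$, put $F(u)=P_u(\phi)$. This depends only on the restriction of $u$ to $[0,t]$. Under $P_u$, the variables $B(h)=\int h\cdot(dw-u\,dt)$ are centered Gaussian with covariance $\langle h,h'\rangle$, and $F(u+h)=P_u\big(\phi\,e^{B(h)-\|h\|^2/2}\big)$. Differentiating gives
\[
DF(u)h=P_u\big(\phi B(h)\big),\qquad D^2F(u)[h,h']=P_u\big(\phi\,(B(h)B(h')-\langle h,h'\rangle)\big).
\]
Therefore
\begin{equation}\label{eq:smooth}
|DF(u)h|\le\|h\|,\qquad|D^2F(u)[h,h']|\le2\|h\|\,\|h'\|.
\end{equation}
In particular, $\|P_u-P_{u'}\|_T\le\|u-u'\|$.

\begin{lemma}\label{lem:unique}
The map $\Phi$ has at most one fixed point.
\end{lemma}

\begin{proof}
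Let $\|v\|,\|v'\|\le\sqrt T$. By~\eqref{eq:smooth},
\[
\big|F(u+zv)-F(u+zv')-z\,DF(u)(v-v')\big|\le2\sqrt T\,z^2\|v-v'\|.
\]
We use this for $z=J_{11}$ when $|J_{11}|\le R$, and $|F|\le1$ otherwise. This gives
\begin{equation}\label{eq:onestep}
n\,\big|\E\big[F(u+J_{11}v)-F(u+J_{11}v')\big]\big|\le2\beta_R+C_R(1+2\sqrt T)\|v-v'\|.
\end{equation}
Choose $R$, and then $\tau>0$, so that the right-hand side is at most $1/2$ whenever $\|v-v'\|\le\sqrt\tau$.

Let $\mu$ and $\mu'$ be fixed points that agree on $\mathcal F_{t_0}$, as they do for $t_0=0$. Put $t_1=(t_0+\tau)\wedge T$, and let $\phi$ be $\mathcal F_{t_1}$-measurable with $|\phi|\le1$. Take i.i.d.\ sequences $y^j\sim\mu$ and $y'^j\sim\mu'$, independent of each other and of the couplings. By Lemma~\ref{lem:row}(b),
\[
\mu(\phi)-\mu'(\phi)=\lim_n\E\big[F(U_n(S(\mathbf y)))-F(U_n(S(\mathbf y')))\big].
\]
Replace $y^j$ by $y'^j$ one index at a time. Given the sum $u$ of the other $n-1$ terms, each replacement contributes
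\[
\int\E\Big[F\big(u+J_{11}S(y)\one_{[0,t_1]}\big)-F\big(u+J_{11}S(y)\one_{[0,t_0]}\big)\Big]\,(\mu-\mu')(dy).
\]
We were free to subtract the second term, because it is $\mathcal F_{t_0}$-measurable in $y$. The integrand is $\mathcal F_{t_1}$-measurable, and it is bounded by $1/(2n)$ by~\eqref{eq:onestep}. Summing the $n$ contributions yields $\|\mu-\mu'\|_{t_1}\le\frac12\|\mu-\mu'\|_{t_1}$. So the two measures agree on $\mathcal F_{t_1}$, and after finitely many steps $\mu=\mu'$.
\end{proof}

\subsection{An estimate on the coupling matrix}
For $R>0$, define the set of \emph{good rows}
\[
G=\Big\{i:\sum_jJ_{ij}^2\le R^2\Big\},\qquad p_R=\sup_n\P(1\notin G).
\]
Since $p_R\le\beta_{R'}+C_{R'}/R^2$ for every $R'$, we have $p_R\to0$ as $R\to\infty$.

\begin{lemma}\label{lem:matrix}
For all $R,\epsilon,M>0$ there is $\eta\in(0,1]$ such that, for every $n$, with probability at least $1-e^{-Mn}$,
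\[
\sum_{i\in G}(Jv)_i^2\le\epsilon n\qquad\text{for all }v\in[-1,1]^n\text{ with }\sum_j|v_j|\le\eta n.
\]
\end{lemma}

\begin{proof}
We begin with a self-normalized exponential bound, in the spirit of~\cite{bercu-touati}. For $\kappa>0$, $|y|\le1$ and $z\in\R$,
\[
e^{zy-\kappa z^2}\le1+zy+B_\kappa z^2y^2,\qquad B_\kappa=1+e^{1/(4\kappa)}.
\]
If $|zy|\le1$, this follows from $e^s\le1+s+s^2$. Otherwise the left-hand side is at most $e^{1/(4\kappa)}$, and the right-hand side is at least $B_\kappa$.

Fix an admissible $v$ and let $D=(Jv)_1$. On $\{1\in G\}$ we have $J_{1j}=J^R_{1j}$ for all $j$. Hence, for $\theta\in\R$,
\begin{align*}
\E\big[e^{\theta D};1\in G\big]&\le e^{\kappa\theta^2R^2}\prod_j\E\exp\big(\theta J^R_{1j}v_j-\kappa\theta^2(J_{1j}^R)^2\big)\\
&\le\exp\big(\kappa\theta^2R^2+C_R\eta\,(|\theta|+B_\kappa\theta^2)\big).
\end{align*}
Let $c=(M+3)/\epsilon$. Using $|\theta|\le1+\theta^2$, choose $\kappa$ and then $\eta$ so that the last bound is at most $2e^{\theta^2/(8c)}$ for all $\theta$. Take $\theta=\sqrt{2c}\,\gamma$ and integrate over a standard Gaussian variable $\gamma$. This gives $\E[e^{cD^2};1\in G]\le2\sqrt2$, and so $\E\exp(cD^2\one_{1\in G})\le4$. The rows are independent, so
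\[
\P\Big(\sum_{i\in G}(Jv)_i^2>\epsilon n\Big)\le4^ne^{-c\epsilon n}.
\]

The sum is convex in $v$, so it suffices to consider the extreme points of the polytope of admissible vectors. Their coordinates belong to $\{0,\pm1,\pm(\eta n-\lfloor\eta n\rfloor)\}$, so there are at most $5^n$ of them. Finally, $20^ne^{-c\epsilon n}\le e^{-Mn}$.
\end{proof}

\begin{lemma}\label{lem:tight}
The laws of $\hat\mu_n$ are exponentially tight.
\end{lemma}

\begin{proof}
Fix $\delta,M>0$. By~\eqref{eq:binom}, there are $R>0$ and a compact set $\mathcal K_0\subset\R^d\times\C$ such that the events $\{|G^c|\ge\delta n\}$ and $\{\#\{i:(X^i_0,W^i)\notin\mathcal K_0\}\ge\delta n\}$ both have probability at most $e^{-Mn}$.

Apply Lemma~\ref{lem:matrix} with $\epsilon=1$ to the $d$ coordinates of $\eta\,(S(X^j_t))_j$, and integrate over $t$. With probability at least $1-e^{-Mn}$, we get $\sum_{i\in G}\|U^i\|^2\le dTn/\eta^2$. In that case at most $\delta n$ good rows satisfy $\|U^i\|^2>dT/(\eta^2\delta)$.

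Since $X^i=\Psi(X_0^i,W^i,U^i)$, there is a compact set $\mathcal K\subset\C$ such that $\P(\hat\mu_n(\mathcal K^c)>3\delta)\le3e^{-Mn}$ for all $n$. Let $\mathcal K_k$ be the set obtained for the parameters $(1/k,kM)$. Then $\{\nu:\nu(\mathcal K_k^c)\le3/k\text{ for all }k\}$ is compact, and $\hat\mu_n$ lies outside it with probability at most $3\sum_{k\ge1}e^{-kMn}$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:local}
Let $\mu\in\M(\C)$, and let $\phi$ be bounded and continuous, with $\Phi(\mu)(e^\phi)=1$ and $a:=\mu(\phi)>0$. For every $\theta>0$ there is an open neighborhood $O$ of $\mu$ such that
\[
\limsup_n\frac1n\log\P(\hat\mu_n\in O)\le-a+5\theta.
\]
\end{proposition}

\begin{proof}
Choose $R$ with $p_Re^{\|\phi\|_\infty}\le\theta$, and put $\epsilon=\min(\theta,\theta^2/(2a))$. Let $\eta$ be given by Lemma~\ref{lem:matrix} for the parameters $(R,\epsilon/(4dT),a)$.

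\emph{Step 1: quantization.} Let $m\ge1$ and $t_l=lT/m$. For $t\in[t_l,t_{l+1})$, let $s^m(x)_t$ be the vector $S(x_{t_l})$, with each coordinate rounded towards zero to a multiple of $1/m$. The process $s^m$ is adapted and bounded by $1$. As a map from $\C$ to $\HH$, it has a finite range $\mathcal A_m$. Moreover,
\[
|s^m(x)_t-S(x_t)|\le e_m(x):=\frac{\sqrt d}m+\sup_{|r-r'|\le T/m}|S(x_r)-S(x_{r'})|.
\]
The functions $e_m$ are continuous, uniformly bounded, and tend to $0$ pointwise. Let $O_m$ be an open neighborhood of $\mu$, contained in the ball of radius $1/m$, on which $\nu(e_m)\le\mu(e_m)+1/m$ and $\nu(\phi)\ge a-\theta$.

We claim that for every large $m$ there is $n_0$ such that
\begin{equation}\label{eq:claim}
\E\big[P_{U_n(s^m(\mathbf y))}(e^\phi)\big]\le1+\theta
\end{equation}
for all $n\ge n_0$ and all $\mathbf y\in\C^n$ whose empirical measure is in $O_m$. Otherwise, there are counterexamples along sequences $m_k\to\infty$ and $n_k\to\infty$. By Lemma~\ref{lem:row}(b), the corresponding inputs converge in law to $Z^\mu$. The left-hand side of~\eqref{eq:claim} then tends to $\Phi(\mu)(e^\phi)=1$, a contradiction.

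Fix such an $m$, large enough that $\nu(e_m)\le\eta$ on $O:=O_m$, and let $n\ge n_0$.

\emph{Step 2: quantizing the good rows only.} Define
\[
\tilde U^i=\sum_jJ_{ij}s^m(x^j)\ \text{ for }i\in G,\qquad\tilde U^i=U^i\ \text{ for }i\notin G.
\]
Let $\tilde\P$ have the density $\prod_iL(\tilde U^i,x^i)$ with respect to $\mathrm{Law}(J)\otimes P^{\otimes n}$. Given $J$, the integrands are bounded and adapted, so $\tilde\P$ is a probability measure. By~\eqref{eq:density}, under $\P$ we have
\[
\log\frac{d\P}{d\tilde\P}=N+\frac V2,\qquad N=\sum_{i\in G}\int_0^T(U^i_t-\tilde U^i_t)\cdot dW^i_t,\qquad V=\sum_{i\in G}\|U^i-\tilde U^i\|^2.
\]

Suppose that $\hat\mu_n\in O$. For each $t$, each of the $d$ coordinates of $\frac12\big(S(x^j_t)-s^m(x^j)_t\big)_j$ is then an admissible vector in Lemma~\ref{lem:matrix}. Hence $\P(\hat\mu_n\in O,\,V>\epsilon n)\le e^{-an}$. The exponential martingale inequality gives
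\[
\P(N>\theta n,\,V\le\epsilon n)\le e^{-\theta^2n/(2\epsilon)}\le e^{-an}.
\]
When $N\le\theta n$ and $V\le\epsilon n$, the density $d\P/d\tilde\P$ is at most $e^{2\theta n}$. Consequently,
\begin{equation}\label{eq:compare}
\P(\hat\mu_n\in O)\le2e^{-an}+e^{2\theta n}\,\tilde\P(\hat\mu_n\in O).
\end{equation}

\emph{Step 3: the method of types.} The \emph{type} of $\mathbf x\in\C^n$ is the empirical measure of $(s^m(x^j))_j$ on $\mathcal A_m$. There are at most $(n+1)^{|\mathcal A_m|}$ types. Fix a type $\tau$ realized by some $\mathbf y$ whose empirical measure is in $O$, and set
\[
\Lambda_\tau(x)=\E_J\big[L\big(U_n(s^m(\mathbf y)),x\big);1\in G\big].
\]
By~\eqref{eq:claim}, $P(e^\phi\Lambda_\tau)\le1+\theta$.

For a step function $u$ on our grid, the stochastic integral in $L(u,x)$ is the finite sum $\sum_lu_{t_l}\cdot(w_{t_{l+1}}(x)-w_{t_l}(x))$. This formula is the same for deterministic and for adapted $u$. If $\mathbf x$ has type $\tau$, then $(s^m(x^j))_j$ is a permutation of $(s^m(y^j))_j$. The law of row $i$ and the event $\{i\in G\}$ are invariant under permutations of the entries of that row. Therefore, for $\mathbf x$ of type $\tau$,
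\[
\E_J\big[L(\tilde U^i,x^i);i\in G\big]=\Lambda_\tau(x^i).
\]

Let $\Gamma\subset\{1,\dots,n\}$. We average over the independent rows with index in $\Gamma$, use the last identity, and then drop the constraint on the type:
\begin{multline*}
\tilde\E\Big[e^{\sum_i\phi(x^i)};\ \text{type }\tau,\ G=\Gamma\Big]\\
\le e^{\|\phi\|_\infty|\Gamma^c|}\;\E_J\int\prod_{i\in\Gamma}e^{\phi(x^i)}\Lambda_\tau(x^i)\prod_{i\notin\Gamma}L(U^i,x^i)\one_{i\notin G}\;dP^{\otimes n}.
\end{multline*}
Under $P^{\otimes n}$, the processes $(w(x^i))_{i\notin\Gamma}$ remain independent Brownian motions when the whole paths $(x^i)_{i\in\Gamma}$ are added to the initial $\sigma$-field. For fixed $J$, the integrands $U^i$ are bounded and adapted. Hence $\prod_{i\notin\Gamma}L(U^i,x^i)$ has conditional expectation $1$ given $(x^i)_{i\in\Gamma}$. The right-hand side is thus at most
\[
(1+\theta)^{|\Gamma|}\big(p_Re^{\|\phi\|_\infty}\big)^{|\Gamma^c|}\le(1+\theta)^{|\Gamma|}\theta^{|\Gamma^c|}.
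\]
Sum over $\Gamma$ and over $\tau$. Since $\sum_i\phi(x^i)\ge(a-\theta)n$ on $\{\hat\mu_n\in O\}$, we obtain
\[
\tilde\P(\hat\mu_n\in O)\le(n+1)^{|\mathcal A_m|}\,e^{-(a-\theta)n}(1+2\theta)^n.
\]
Together with~\eqref{eq:compare}, this proves the proposition.
\end{proof}

\subsection{The lower bound}
Let $Q_n$ be the averaged law of the network on $\C^n$.

\begin{proposition}\label{prop:lower}
If $\mu\in\mathcal D$, then $I(\mu)<\infty$ and $\limsup_n\frac1nH(\mu^{\otimes n}|Q_n)\le I(\mu)$.
\end{proposition}

\begin{proof}
By~\eqref{eq:density}, $Q_n$ has the density $\prod_i\ell^i_n$ with respect to $P^{\otimes n}$, where $\ell_n^i(\mathbf x)=\E_JL(U^i,x^i)$. By symmetry,
\begin{equation}\label{eq:entropy}
\frac1nH(\mu^{\otimes n}|Q_n)=H(\mu|P)-\int\log\ell^1_n\,d\mu^{\otimes n}.
\end{equation}
Let $\Lambda=d\Phi(\mu)/dP$, and let $x^2,x^3,\dots$ be i.i.d.\ with law $\mu$.

For fixed $x^2,\dots,x^n$, the function $x\mapsto\ell^1_n(x,x^2,\dots,x^n)$ is the density of the averaged law of a neuron with input $J_{11}S(x_t)+V_n(t)$, where $V_n=\sum_{j\ge2}J_{1j}S(x^j)$. By Pinsker's inequality, its law given $J$ is within $\sqrt T|J_{11}|$ of $P_{V_n}$ for $\|\cdot\|_T$, and $J_{11}\to0$ in probability. For almost every $(x^j)_{j\ge2}$, Lemma~\ref{lem:row}(b) gives $V_n\to Z^\mu$ in law. By Skorokhod's representation and~\eqref{eq:smooth}, $\E_JP_{V_n}\to\Phi(\mu)$ in total variation. Hence $\ell_n^1-\Lambda(x^1)\to0$ in $L^1(P\otimes\mu^{\otimes(n-1)})$. As $\mu\ll P$, the convergence also holds in probability when $x^1\sim\mu$.

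Next, fix $R$ with $\beta_R\le1/2$. The event $A=\{\max_j|J_{1j}|\le R\}$ has probability at least $1/2$. Given $A$, the $J_{1j}$ are i.i.d., and their mean $m_n$ and second moment are at most $2C_R/n$ in absolute value. Restricting the expectation to $A$ and using Jensen's inequality, we get
\[
\log\ell^1_n\ge-C+Y_n,\qquad Y_n=m_n\sum_j\int_0^TS(x^j_t)\cdot dw_t(x^1),
\]
with $C$ independent of $n$. Under $P\otimes\mu^{\otimes(n-1)}$, the variable $Y_n$ is the terminal value of a martingale whose bracket is at most $4C_R^2T$. So $e^{cY_n^2}$ has expectation at most $2$, for some $c>0$ independent of $n$. The Donsker--Varadhan inequality gives $c\int Y_n^2\,d\mu^{\otimes n}\le H(\mu|P)+\log2$.

The negative parts of $\log\ell_n^1$ are therefore uniformly integrable. By Fatou's lemma,
\[
\liminf_n\int\log\ell_n^1\,d\mu^{\otimes n}\ge\mu(\log\Lambda)>-\infty.
\]
Since $I(\mu)=H(\mu|P)-\mu(\log\Lambda)$, the result follows from~\eqref{eq:entropy}.
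\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
By the variational formula for the entropy, $I(\mu)$ is the supremum of $\mu(\phi)-\log\Phi(\mu)(e^\phi)$ over bounded continuous $\phi$. By Lemma~\ref{lem:row}(c), $I$ is lower semicontinuous. By the same lemma and~\eqref{eq:DV}, its level sets are tight, hence compact.

Adding a constant to $\phi$, we may normalize it by $\Phi(\mu)(e^\phi)=1$. Proposition~\ref{prop:local} and a finite covering then give~\eqref{eq:upper} for compact sets. Lemma~\ref{lem:tight} extends it to closed sets~\cite[Lemma~1.2.18]{dz}.

If $\mu\in O\cap\mathcal D$, then $\mu^{\otimes n}(\hat\mu_n\in O)\to1$. So~\eqref{eq:lower} follows from Proposition~\ref{prop:lower} and~\eqref{eq:DV}, with $\rho=\mu^{\otimes n}$ and $\nu=Q_n$.

Finally, let $\Pi=0$ and $I(\mu)<\infty$, and put $\Lambda=d\Phi(\mu)/dP$. The variable $Z^\mu$ is Gaussian. By Jensen's inequality and Fernique's theorem, for $p>1$ close to $1$,
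\[
P(\Lambda^p)\le\E\exp\big(\tfrac12p(p-1)\|Z^\mu\|^2\big)<\infty.
\]
The Donsker--Varadhan inequality gives $(p-1)\mu(\log^+\Lambda)\le I(\mu)+\log(1+P(\Lambda^p))$. Hence $H(\mu|P)\le I(\mu)+\mu(\log^+\Lambda)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking $F=\M(\C)$ in~\eqref{eq:upper} gives $\inf I=0$. The infimum is attained, so $\Phi$ has a fixed point $Q$, which is unique by Lemma~\ref{lem:unique}. The infimum of $I$ over a closed set not containing $Q$ is therefore positive, and~\eqref{eq:upper} gives (ii). By Markov's inequality, the conditional probability in (iii) exceeds $e^{-cn/2}$ with probability at most $Ce^{-cn/2}$. Both claims in (iii) now follow from the Borel--Cantelli lemma.
\end{proof}

\section{Proofs of the results on noiseless networks}\label{app:noiseless}

We use the convex function
\[
\chi(x)=\sup_{|s|\le2}\big(sx-s^2/4\big),
\]
which equals $x^2$ for $|x|\le1$ and $2|x|-1$ otherwise. It satisfies $x^2\wedge1\le\chi(x)\le x^2$, and $\chi(bx)\le b^2\chi(x)$ for $b\ge1$. We write $|v|$ for the Euclidean norm on $\R^n$.

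\begin{lemma}\label{lem:huber}
Assume $\Pi=0$. There is a constant $C$ with the following property. Let $\lambda\in(0,1]$ and $a=\lambda^2$. For all $n$ large enough, with probability at least $1-(2+\log_2(1/\lambda))e^{-n}$,
\[
\sum_{i=1}^n\chi\big((J^av)_i\big)\le C\big(|v|^2+\lambda^2n\big)\qquad\text{for all }v\in[-1,1]^n.
\]
\end{lemma}

\begin{proof}
Let $c=C_1+1$. For large $n$ we have $n\P(|J_{11}|>a)\le1$, and hence $n|\E J^a_{11}|\le c$ and $n\E(J^a_{11})^2\le c$. For $r=2^{-k}\in[\lambda/2,1]$, let
\[
\mathcal N_r=\big\{v\in(r\Z)^n\cap[-1,1]^n:|v|\le2r\sqrt n\big\}.
\]
Its cardinality is at most $e^{4n}\big(\sum_{j\in\Z}e^{-j^2}\big)^n\le e^{5n}$.

Let $v\in\mathcal N_r$ and $D=(J^av)_1$. For $|\theta|\le1/a$, the inequality $e^s\le1+s+s^2$ on $[-1,1]$ gives
\[
\E e^{\theta D}\le\exp\big(2c|\theta|r+4c\theta^2r^2\big)\le\exp\big(c+5c\theta^2r^2\big).
\]
We may take $\theta=s/(20cr^2)$ with $|s|\le2$, because $a\le10cr^2$. Optimizing over $s$ yields
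\[
\P(|D|>x)\le2e^c\exp\big(-\chi(x)/(20cr^2)\big).
\]
Hence $\E\exp\big(\chi(D)/(40cr^2)\big)\le1+2e^c$. Put $b=6+\log(1+2e^c)$. By the independence of the rows and a union bound, with probability at least $1-e^{-n}$,
\[
\sum_i\chi\big((J^av)_i\big)\le40\,cb\,r^2n\qquad\text{for all }v\in\mathcal N_r.
\]

Any $v\in[-1,1]^n$ with $|v|\le r\sqrt n$ lies in a cube of side $r$ whose vertices belong to $\mathcal N_r$. By convexity, the bound extends to such $v$. There are at most $2+\log_2(1/\lambda)$ values of $r$. Given $v$, we use the smallest one with $r\ge|v|/\sqrt n$, which satisfies $r^2\le\lambda^2+4|v|^2/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noiseless}]
Here $C$ denotes constants that do not depend on $\lambda$ or $n$.

\emph{Convergence and existence.} Let $X^\lambda$ and $X^0$ be the networks with noise levels $\lambda\in(0,1]$ and $0$, with the same couplings and initial conditions. Let $\hat\mu_n^\lambda$ and $\hat\mu_n^0$ be their empirical measures. For large $n$, outside an event of probability $O(e^{-n})$, the following three properties hold:
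\begin{itemize}
\item the conclusion of Lemma~\ref{lem:huber};
\item at most $\lambda^2n$ rows of $J$ differ from those of $J^a$, by~\eqref{eq:binom};
\item $\sum_i\sup_t|W^i_t|^2\le Cn$, since $\sup_t|W^1_t|^2$ has an exponential moment.
\end{itemize}
We work on this event. Put $\Delta^i_t=\sup_{s\le t}|X^{\lambda,i}_s-X^{0,i}_s|$ and $\rho(t)=\frac1n\sum_i(\Delta^i_t)^2\wedge1$. Let $v^1_s,\dots,v^d_s\in[-1,1]^n$ be the coordinates of $\frac12\big(S(X^{\lambda,j}_s)-S(X_s^{0,j})\big)_j$. They satisfy $|v^k_s|^2\le Cn\rho(s)$.

If row $i$ is the same in $J$ and $J^a$, then~\eqref{eq:gronwall} and Jensen's inequality give
\[
(\Delta^i_t)^2\wedge1\le\chi(\Delta^i_t)\le C\lambda^2\sup_s|W^i_s|^2+C\sum_{k=1}^d\int_0^t\chi\big((J^av^k_s)_i\big)\,ds.
\]
We sum over these rows, and bound the other terms of $\rho$ by $1$. This gives $\rho(t)\le C\lambda^2+C\int_0^t\rho(s)\,ds$. Hence $\rho(T)\le C\lambda^2$, and
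\begin{equation}\label{eq:vanishing}
\P\big(\dBL(\hat\mu_n^\lambda,\hat\mu_n^0)>C\lambda\big)=O(e^{-n})\qquad\text{for each fixed }\lambda\in(0,1].
\end{equation}

Let $Q_\lambda$ be the limit given by Theorem~\ref{thm:main}. That theorem and~\eqref{eq:vanishing} imply $\dBL(Q_\lambda,Q_{\lambda'})\le C(\lambda+\lambda')$. So $Q_\lambda$ converges to some $Q$ as $\lambda\to0$. By Lemma~\ref{lem:row}(c), $Q$ solves the noiseless limit equation. Given $\epsilon>0$, we fix $\lambda$ small and combine~\eqref{eq:vanishing} with Theorem~\ref{thm:main}(ii). This proves (ii), and (iii) follows as before.

\emph{Uniqueness.} Let $\pi$ be a coupling of two fixed points $Q$ and $Q'$, and put $\rho_\pi(t)=\int\sup_{s\le t}|y_s-y'_s|^2\wedge1\,d\pi$. Let $(Z,Z')$ be the Gaussian pair defined by~\eqref{eq:Z} in dimension $2d$, with $\pi$ in place of $\mu$. Then
\[
\E\int_0^t|Z_s-Z'_s|^2ds\le(\bar J^2+\sigma^2)\int_0^t\!\!\int|S(y_s)-S(y_s')|^2d\pi\,ds\le C\int_0^t\rho_\pi(s)\,ds.
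\]
The law $\pi'$ of $\big(\Psi(x_0,0,Z),\Psi(x_0,0,Z')\big)$ is again a coupling of $Q$ and $Q'$. By~\eqref{eq:gronwall}, $\rho_{\pi'}(t)\le C\int_0^t\rho_\pi$. After $k$ iterations we obtain a coupling with $\rho(T)\le(CT)^k/k!$. Hence $Q=Q'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonunique}]
The Dirac mass at the zero path is a fixed point. To find another one, set
\[
A_\mu(t)=\int\Big(\int_0^tS(y_s)\,ds\Big)^\alpha\mu(dy).
\]
This is nondecreasing in $t$, and affine and continuous in $\mu$. By~\eqref{eq:Z}, under $\Phi(\mu)$ the variable $x_t$ has the law of $A_\mu(t)^{1/\alpha}\zeta$, where $\zeta$ has characteristic function $e^\psi$. There is $c_0\in(0,1]$ such that $\P(\zeta_+^\alpha>r)\ge c_0/r$ for all $r\ge1$. Therefore, if $A_\mu(t)\ge e^{-k}$, then under $\Phi(\mu)$
\begin{equation}\label{eq:loggain}
\E\,S(x_t)^\alpha\ge e^{-k}\int_0^{e^k}\P(\zeta_+^\alpha>r)\,dr\ge c_0ke^{-k}.
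\end{equation}

Let $\tau_k=(e/(c_0k))^{1/\alpha}$, which is summable because $\alpha<1$. Put $t_k=\sum_{j>k}\tau_j$, choose $k_0$ with $t_{k_0}\le T$, and define
\[
\mathcal K=\big\{\mu\in\M(\C):A_\mu(t_k)\ge e^{-k}\text{ for all }k\ge k_0\big\}.
\]
This set is closed and convex. It contains the Dirac mass at the constant path $1$, since $t_k^\alpha\ge\tau_{k+1}^\alpha\ge e^{-k}$. If $\mu\in\mathcal K$ and $k>k_0$, the concavity of $r\mapsto r^\alpha$ and~\eqref{eq:loggain} give
\[
A_{\Phi(\mu)}(t_{k-1})\ge\tau_k^{\alpha-1}\int_{t_k}^{t_{k-1}}\E\,S(x_s)^\alpha\,ds\ge\tau_k^\alpha c_0ke^{-k}=e^{-(k-1)}.
\]
So $\Phi(\mathcal K)\subset\mathcal K$. By Lemma~\ref{lem:row}(c), the closed convex hull of $\Phi(\mathcal K)$ is a compact subset of $\mathcal K$, which $\Phi$ maps continuously into itself. The Schauder--Tychonoff theorem gives a fixed point in $\mathcal K$. The Dirac mass at the zero path is not in $\mathcal K$.
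\end{proof}

\section{Proof of Theorem~\ref{thm:quenched}}\label{app:quenched}

(i) The averaged law of the first $l$ neurons of the $k$-fold replicated network is $\E_J[Q_n^{1\dots l}(J)^{\otimes k}]$. By Theorem~\ref{thm:main} or~\ref{thm:noiseless} and exchangeability, it converges to $(Q^{(k)})^{\otimes l}$, up to the order of the coordinates.

The case $k=1$ shows that the mean measures of $Q_n^{1\dots l}(J)$ are tight, and hence so are the laws of these random measures. The law of a random probability measure $\nu$ is determined by the moment measures $\E\,\nu^{\otimes k}$, and these pass to the limit under convergence in law. For $l=1$, we conclude that $Q_n^1(J)$ converges in law to a limit $\mathbf q$ with $\E\,\mathbf q^{\otimes k}=Q^{(k)}$. For general $l$, the limiting moment measures are those of $\mathbf q_1\otimes\dots\otimes\mathbf q_l$. The last claim follows because the distance from a measure to the product of its marginals is a continuous function of the measure.

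(ii) The variance of $\mathbf q(\phi)$ is $Q^{(2)}(\phi\otimes\phi)-Q(\phi)^2$. So $\mathbf q=Q$ almost surely if and only if $Q^{(2)}=Q\otimes Q$. By uniqueness, this holds if and only if $Q\otimes Q$ solves the limit equation in dimension $2$.

Let $(Z^1,Z^2)$ be the input~\eqref{eq:Z} associated with $Q\otimes Q$, and let $(x^1,x^2)$ be the corresponding solution of~\eqref{eq:limit}. Each $x^k$ has law $\Phi(Q)=Q$, so we must decide whether $x^1$ and $x^2$ are independent. They are if $Z^1$ and $Z^2$ are. Conversely, the process $\lambda W^k+\int_0^\cdot Z^k$ is a function of $x^k$. The joint characteristic function of the increments of $(\lambda W^1,\lambda W^2)$ factorizes and does not vanish. Hence the independence of $x^1$ and $x^2$ implies that of $Z^1$ and $Z^2$.

By~\eqref{eq:Z}, $Z^1$ and $Z^2$ are independent if and only if, for all $h,h'\in\HH$,
\begin{equation}\label{eq:indep}
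\E\big[\psi(A+A')-\psi(A)-\psi(A')\big]=0,
\end{equation}
where $A=\langle h,S(y)\rangle$, $A'=\langle h',S(y')\rangle$ and $(y,y')\sim Q\otimes Q$. Here we used that the left-hand side is continuous in $(h,h')$ and vanishes at the origin, so that it is zero as soon as its exponential is identically $1$.

If $\Pi=0$, the left-hand side of~\eqref{eq:indep} equals $-\sigma^2\langle h,m\rangle\langle h',m\rangle$, where $m(t)=\int S(y_t)\,Q(dy)$ is continuous. This gives the stated criterion.

Now let $\Pi\ne0$, so that $\lambda>0$, and suppose that~\eqref{eq:indep} holds. By~\eqref{eq:psi}, for all real $a$ and $a'$,
\begin{multline*}
\operatorname{Re}\big[\psi(a+a')+\psi(a-a')-2\psi(a)-2\psi(a')\big]\\=2\int(1-\cos az)(1-\cos a'z)\,\Pi(dz).
\end{multline*}
Adding the real parts of~\eqref{eq:indep} for $h'=h$ and $h'=-h$, we obtain
\[
\int\big(\E[1-\cos zA]\big)^2\,\Pi(dz)=0.
\]
Choose $R$ with $\Pi(0<|z|\le R)>0$. If $\|h\|<2\pi/(R\sqrt T)$, then $|zA|<2\pi$ for $|z|\le R$, so the last identity forces $A=0$ almost surely. It follows that $S(y)=0$ for $Q$-almost every $y$. Then $Z^Q=0$ and $Q=P$. But under $P$ the law of $y_T$ has full support, because $\lambda>0$. Hence $S\equiv0$, contrary to our assumption.\qed

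\end{document}
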